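\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xtr}{\mathcal{X}_{\mathrm{tr}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\dom}{\mathrm{D}}

\begin{document}

\begin{center}
{\Large Linear Half-Space Problems in Kinetic Theory:\\[2pt]
A Short Proof of the Count of Solvability Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
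\end{center}

\medskip
\noindent\textbf{Abstract:} {\small Bernhoff's theorem on the abstract half-space problem $B\partial_xf+\cL f=S$ states that an exponentially decaying solution exists, and is unique, under $k^{+}+l$ conditions on the boundary data. Here $(k^{+},k^{-},l)$ is the signature of $B$ on the kernel of $\cL$. A short proof is given. The equation is split exactly into a finite system of ordinary differential equations and a coercive equation, and the number of conditions is read off from the inertia of one finite dimensional form. The same argument gives a uniform rate of decay near regime transitions. No hypothesis is added and conservative reflections are included. In this generality a solution need not have a boundary value, so the boundary condition has to be given a generalized meaning. For operators of Boltzmann type this meaning is the literal one.}

\section{Introduction with a motivating example}\label{S1}

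Next to a wall, or to its own condensed phase, a rarefied gas forms a layer a few mean free paths thick. The boundary conditions for the fluid equations outside the layer are found by solving a kinetic equation on a half-line \cite{BGS}. For hard spheres, with a far field of normal velocity $u$, the linearized problem is
\begin{equation*}
(v+u)\frac{\partial f}{\partial x}+\cL f=S,\qquad
f(0,\mathbf v)=f_b(\mathbf v)\ \text{ for }v+u>0,\qquad
f\to0\ \text{ as }x\to\infty .
\end{equation*}
Here $\mathbf v=(v,v_2,v_3)$ and $\cL=\nu-K$ acts on $L^2(d\mathbf v)$, with $\nu$ comparable to $1+|\mathbf v|$ and $K$ compact. The operator $\cL$ is nonnegative and has a five dimensional kernel. If $c_0$ is the speed of sound, then $f_b$ must satisfy $0$, $1$, $4$ or $5$ conditions, according as $u<-c_0$, $-c_0\le u<0$, $0\le u<c_0$ or $u\ge c_0$ \cite{BCN,CGS}. For discrete velocity models see \cite{BB}.

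Bernhoff \cite[Theorem 1]{Be} extended this count to a pair of operators $\cL,B$ on a Hilbert space and to general reflections at the interface. His proof develops the penalization method of \cite{UYY,Go,BG}. It adds damping terms built from a special basis, tunes several parameters to obtain coercivity, derives conditions under which the damping vanishes, and constructs auxiliary solutions to count those conditions. Li, Lu and Sun \cite{LLS} treat strictly contractive reflections by damping, an even-odd decomposition and an inf-sup argument. An older approach \cite{Beals,GMZ,GMP} rests on the spectral theory of $B^{-1}\cL$ and on half-range completeness.

The proof below needs none of these estimates or completeness results. It borrows one idea from the older approach, in the form due to Greenberg, van der Mee and Zweifel \cite{GMZ}, see also \cite{GMP}: split off the generalized kernel $E$ of $B^{-1}\cL$ and make the collision operator positive on $E$. We use $B$ itself for this purpose, taking $+B$ on a positive part $E_+$ of $E$ and $-B$ on the complementary negative part. The modified problem is coercive, and the only spurious modes it introduces are $e^{-x}y$ with $y\in E_+$. The solvability conditions are therefore $y=0$, and their number is $\dim E_+=k^++l$.

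The statement in \cite{Be} needs one clarification. It does not say in which sense the boundary condition holds, and it is false if the solution is required to have a boundary value (Example \ref{E1}). We use the standard remedy from the theory of symmetric positive systems, a maximal accretive realization of the boundary condition \cite{Fr,Ph,EGC}. The resulting class of solutions contains all those for which \cite{Be} proves uniqueness, and its members satisfy the weak formulation that the duality argument of \cite{Be} yields. For $\cL=\nu-K$ as above, it is the usual class.

Section \ref{S2} fixes the hypotheses and the notion of solution, and Section \ref{S3} states the results. The main theorem is proved in Sections \ref{S4} and \ref{S5}. Regime transitions are treated in Section \ref{S6}. The Appendix, which these proofs do not use, contains two examples and a discussion of the class of boundary data used in \cite{Be}.

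\section{Abstract formulation of the problem}\label{S2}

Let $\fh$ be a real Hilbert space with inner product $(\cdot|\cdot)$. The hypotheses are those of \cite{Be}.

\medskip
\noindent\textbf{H1} $\cL$ is a nonnegative self-adjoint Fredholm operator on $\fh$. Thus $N:=\ker\cL$ has finite dimension and $\mathrm{Im}\,\cL=N^\perp$.

\smallskip
\noindent\textbf{H2} $B$ is self-adjoint and injective, and $\dom(\cL)\subseteq\dom(B)$. Its spectral projections for the two half-lines are denoted by $P_\pm$, and $\fh_\pm=P_\pm\fh$.

\smallskip
\noindent\textbf{H3} For some $\gamma>0$, $(\cL h|h)\ge\gamma\,((1+|B|)h|h)$ for all $h\in N^\perp\cap\dom(\cL)$.

\smallskip
\noindent\textbf{H4} Either (a) $P:\fh_-\to\fh_+$ is a linear bijection preserving the form $(|B|\cdot|\cdot)$, and $R$ is an operator on $\fh_+$ that is symmetric and contractive for this form; or (b) $RP=0$.

\medskip
With $\Rt=P_+-RPP_-$, the problem is
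\begin{equation}\label{P}
B\frac{\partial f}{\partial x}+\cL f=S\quad\text{for }x>0,\qquad \Rt f(0)=f_b .
\end{equation}

\paragraph{Spaces}
Let $\fb=\fb_+\oplus\fb_-$ be the completion of $\dom(|B|^{1/2})$ in the norm $\|h\|_B=\||B|^{1/2}h\|$, and write $h_\pm=P_\pm h$. The form $(Bg|h)$ extends to $\fb$ as
\begin{equation*}
[g,h]=(g_+|h_+)_B-(g_-|h_-)_B .
\end{equation*}
By \textbf{H4}, $RP$ extends to a contraction $C:\fb_-\to\fb_+$, and this is all we use of \textbf{H4}. We have $\Rt h=h_+-Ch_-$. The adjoint boundary operator is $\Rt'h=h_--C^*h_+$, and
\begin{equation}\label{bd}
[g,h]=(\Rt g|h_+)_B-(g_-|\Rt'h)_B .
\end{equation}

Let $V=\dom(\cL^{1/2})$ with the graph norm. By \textbf{H3}, and since $N\subseteq\dom(B)$, the space $V$ is continuously embedded in $\fb$. Hence $\cL$ and $B$ act as bounded symmetric operators $V\to V^*$, with $\langle Bg,h\rangle=[g,h]$. Moreover, by \textbf{H3},
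\begin{equation}\label{gap}
\langle\cL h,h\rangle\ge\frac{\gamma}{1+\gamma}\,\mathrm{dist}_V(h,N)^2\quad\text{for all }h\in V .
\end{equation}
Put $\cV=L^2(\Rp;V)$, and write $\langle\cdot,\cdot\rangle$ also for its pairing with $\cV^*=L^2(\Rp;V^*)$. The Riesz map of either space is $I=1+\cL$. With the derivative taken in the sense of distributions, let
\begin{equation*}
Tf=\partial_x(Bf),\qquad \cX=\{f\in\cV:\ Tf\in\cV^*\}.
\end{equation*}

For $f\in\cX$ the averages $f_\varepsilon(x)=\varepsilon^{-1}\int_x^{x+\varepsilon}f$ belong to $H^1(\Rp;V)$. As $\varepsilon\to0$ they converge to $f$ in $\cV$, and $Tf_\varepsilon\to Tf$ in $\cV^*$. If $f_\varepsilon(0)$ converges in $\fb$, we call the limit the \emph{trace} $f(0)$ and write $f\in\Xtr$. Integrating by parts for the averages and letting $\varepsilon\to0$ gives Green's formula
\begin{equation}\label{green}
\Gamma(f,g):=\langle Tf,g\rangle+\langle Tg,f\rangle=-[f(0),g(0)]\quad\text{for }f,g\in\Xtr .
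\end{equation}

\paragraph{Solutions}
\begin{definition}\label{D1}
A \emph{realization} of the boundary condition is a linear subspace $\cX_R\subseteq\cX$ such that
\begin{enumerate}
\item[(R1)] $\cX_R$ contains every $f\in\Xtr$ with $\Rt f(0)=0$;
\item[(R2)] $\Gamma(f,g)=0$ whenever $f\in\cX_R$, $g\in\Xtr$ and $\Rt'g(0)=0$;
\item[(R3)] $\langle Tf,f\rangle\ge0$ on $\cX_R$, and $T+I$ maps $\cX_R$ onto $\cV^*$.
\end{enumerate}
\end{definition}

Property (R2) is the weak form of $\Rt f(0)=0$. A realization always exists, by Lemma \ref{L1}. We fix one; the results hold for every choice.

A \emph{lift} of $f_b$ is a function $\chi\in\Xtr$ with $\Rt\chi(0)=f_b$. Let $\fd$ be the space of all $f_b$ that have a lift. Taking $\chi=e^{-x}h$ with $h\in V$ shows that $\fd\supseteq\Rt V\supseteq\fh_+\cap\dom(\cL)$.

\begin{definition}\label{D2}
Let $\sigma>0$, $e^{\sigma x}S\in\cV^*$ and $f_b\in\fd$. A \emph{solution of rate $\sigma$} of problem \eqref{P} is a function $f$ such that $e^{\sigma x}f\in\cV$, $Tf+\cL f=S$, and $f-\chi\in\cX_R$ for a lift $\chi$ of $f_b$.
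\end{definition}

By (R1) the choice of lift is immaterial. The next two remarks compare this definition with the usual ones. In both, $J=P_+-P_-$.

\begin{remark}\label{R1}
The solutions considered in \cite{Be} are such that $g=e^{\sigma x}f$, $\cL g$ and $B\partial_xg$ lie in $L^2(\Rp;\fh)$. Any such $g$ has a trace, as one sees by applying
\begin{equation}\label{tr}
\|\phi(0)\|_B^2=-2\int_0^\infty(B\partial_x\phi\,|\,J\phi)\,dx
\end{equation}
to $\phi=g_\varepsilon-g_\delta$. So these solutions satisfy Definition \ref{D2}, by (R1). For the same reason, the test functions for the adjoint problem in \cite{Be} are among those in (R2).
\end{remark}

\begin{remark}\label{R2}
Call $(\cL,B)$ of \emph{Boltzmann type} if $\fh=L^2(dm)$, $B$ is a multiplication operator, and $\cL=\nu-K$ with $K$ bounded and $\nu$ a function with $\inf\nu>0$. This covers hard-sphere gases and mixtures and, by the spectral theorem for $B$, every bounded $\cL$. In this case
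\begin{equation*}
\Xtr=\cX,\qquad \fd=\fb_+,\qquad \cX_R=\{f\in\cX:\ \Rt f(0)=0\},
\end{equation*}
so the realization is unique and the boundary condition holds literally.

Indeed, $J$ is bounded on $V=L^2(\nu\,dm)$, so \eqref{tr} shows that every $f\in\cX$ has a trace. Every $h\in\fb$ is the trace of $\chi=e^{-\nu x/|B|}h$, and both $\|\chi\|_{\cV}$ and $\|T\chi\|_{\cV^*}$ are bounded by a multiple of $\|h\|_B$. Hence, for $f\in\cX_R$, (R2) gives $[f(0),h]=0$ for all $h\in\fb$ with $\Rt'h=0$. Since $h_+$ is arbitrary, \eqref{bd} yields $\Rt f(0)=0$.
\end{remark}

\section{Main results}\label{S3}

Write $N=\cZ_+\oplus\cZ_-\oplus\cZ_0$, where the summands are mutually orthogonal for $[\cdot,\cdot]$ and this form is positive definite, negative definite and zero on them, respectively. Their dimensions are $k^+$, $k^-$ and $l$.

\begin{theorem}\label{T1}
Assume \textbf{H1--H4}. There are a number $\sigma_0>0$ and a subspace $E_+\subseteq\dom(\cL)$ of dimension $k^++l$, depending only on $\cL$ and $B$, with the following property.

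Let $0<\sigma\le\sigma_0$, $e^{\sigma x}S\in\cV^*$ and $f_b\in\fd$. Then there is exactly one pair $(y,f)$ such that $y\in E_+$ and $f$ is a solution of rate $\sigma$ of problem \eqref{P} with $f_b$ replaced by $f_b-\Rt y$. The pair depends linearly on $(S,f_b)$, and for every lift $\chi$ of $f_b$,
\begin{equation}\label{est}
\|y\|_V+\|e^{\sigma x}f\|_{\cV}\le c\left(\|e^{\sigma x}S\|_{\cV^*}+\|\chi\|_{\cV}+\|T\chi\|_{\cV^*}\right),
\end{equation}
where $c$ depends only on $\cL$, $B$ and $\sigma$.
\end{theorem}

By uniqueness, the pair does not change if $\sigma$ is decreased. We write $y=y(S,f_b)$. The main theorem of \cite{Be} now takes the following form.

\begin{corollary}\label{C1}
Assume \textbf{H1--H4}, let $e^{\widetilde\sigma x}S\in L^2(\Rp;\fh)$ for some $\widetilde\sigma>0$, and let $0<\sigma\le\min(\sigma_0,\widetilde\sigma)$. Problem \eqref{P} has a solution of rate $\sigma$ if and only if $f_b$ satisfies the $k^++l$ scalar affine conditions
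\begin{equation}\label{cond}
y(S,f_b)=0 .
\end{equation}
The solution is unique, and $e^{\sigma x}f\in L^2(\Rp;\fh)$. The conditions are independent on $\fd$. They are independent on $\fh_+\cap\dom(\cL)$ if $\Rt E_+\subseteq\dom(\cL)$, or if $(\cL,B)$ is of Boltzmann type.
\end{corollary}

\begin{proof}
Only the independence needs a comment. By the definition of $y$,
\begin{equation*}
y(S,f_b+\Rt z)=y(S,f_b)+z\quad\text{for }z\in E_+ ,
\end{equation*}
so $y(0,\cdot)$ maps $\Rt E_+$ onto $E_+$. For operators of Boltzmann type, $y(0,\cdot)$ is continuous on $\fb_+$ by \eqref{est} and Remark \ref{R2}. It therefore maps the dense subspace $\fh_+\cap\dom(\cL)$ onto $E_+$ as well.
\end{proof}

\begin{remark}\label{R3}
In \cite{Be} it is further assumed that $S(x)\in\mathrm{Im}\,\cL$, that $\Rt N\subseteq\dom(\cL)$, and that $\fh_+\cap\dom(\cL)$ has dimension greater than $k^++l$. None of this is needed for existence and uniqueness. The proof of independence in \cite{Be} takes the elements of $\Rt E$, with $E$ as in \eqref{E} below, as data in $\dom(\cL)$. So it uses $\Rt E\subseteq\dom(\cL)$, which implies our condition $\Rt E_+\subseteq\dom(\cL)$. The Appendix shows what follows from $\Rt N\subseteq\dom(\cL)$ alone.
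\end{remark}

At a regime transition the number $k^++l$ jumps. The following result corresponds to \cite[Theorem 2]{Be}.

\begin{theorem}\label{T2}
Let $B_u=B+(u-u_0)$. Assume \textbf{H1--H4} for $B_u$ for each $u$ near $u_0$, with boundary operators depending arbitrarily on $u$. Let $\sigma_0$, $k^+$ and $l$ refer to $u=u_0$, and let $0<\sigma\le\sigma_0$. Then there is $\delta>0$ such that, for $|u-u_0|\le\delta$, the conclusion of Theorem \ref{T1} holds for $B_u$ with this $\sigma$ and with a subspace $E_+(u)\subseteq V$ of dimension $k^++l$. In particular, $k^++l$ conditions are necessary and sufficient for decay at the rate $\sigma$, which does not depend on $u$.
\end{theorem}

\section{Coercive problem}\label{S4}

The first lemma is a case of the extension theorem of Phillips \cite{Ph}. We prove it directly by Galerkin's method, imposing the boundary condition weakly as in \cite{Le}.

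\begin{lemma}\label{L1}
A realization exists.
\end{lemma}

\begin{proof}
For $f,g\in\Xtr$ define
\begin{equation}\label{a}
a(f,g):=\langle Tf,g\rangle+(\Rt f(0)|g(0)_+)_B
=-\langle Tg,f\rangle+(f(0)_-|\Rt'g(0))_B ,
\end{equation}
where the two expressions agree by \eqref{bd} and \eqref{green}. Adding them for $g=f$, and writing $h=f(0)$, we get
\begin{equation*}
2a(f,f)=\|h_+\|_B^2+\|h_-\|_B^2-2(Ch_-|h_+)_B\ge0 .
\end{equation*}
So for each finite dimensional subspace $\cF\subseteq\Xtr$ and each $F\in\cV^*$ there is a unique $G_\cF F\in\cF$ with
\begin{equation}\label{gal}
a(G_\cF F,g)+\langle IG_\cF F,g\rangle=\langle F,g\rangle\quad\text{for all }g\in\cF ,
\end{equation}
and $\|G_\cF F\|_\cV^2\le\langle F,G_\cF F\rangle$. The linear operators $G_\cF:\cV^*\to\cV$ have norm at most one. Direct the subspaces $\cF$ by inclusion. By compactness, a subnet converges in the weak operator topology to an operator $G$, and $\|GF\|_\cV^2\le\langle F,GF\rangle$. We claim that $\cX_R:=G\cV^*$ is a realization.

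Let $f=GF$, and let $g\in\Xtr$ with $\Rt'g(0)=0$. Eventually $g\in\cF$. Using the second expression in \eqref{a}, we may pass to the limit in \eqref{gal}:
\begin{equation*}
-\langle Tg,f\rangle+\langle If,g\rangle=\langle F,g\rangle .
\end{equation*}
Taking $g\in C_c^\infty((0,\infty);V)$ shows that $f\in\cX$ and $Tf+If=F$. For general $g$ the identity then reads $\Gamma(f,g)=0$, which is (R2). Also $\langle Tf,f\rangle=\langle F,f\rangle-\|f\|_\cV^2\ge0$, so (R3) holds.

Finally, let $f\in\Xtr$ with $\Rt f(0)=0$, and put $F=Tf+If$. By the first expression in \eqref{a}, $G_\cF F=f$ as soon as $f\in\cF$. Hence $f=GF$, which is (R1).
\end{proof}

\begin{lemma}\label{L2}
Let $\Lambda:V\to V^*$ be bounded, with $\langle\Lambda h,h\rangle\ge\mu\|h\|_V^2$ for some $0<\mu\le1$. For $F\in\cV^*$ and $\chi\in\cX$ there is exactly one $w\in\chi+\cX_R$ with $Tw+\Lambda w=F$. It satisfies $\mu\|w-\chi\|_\cV\le\|F-T\chi-\Lambda\chi\|_{\cV^*}$.
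\end{lemma}

\begin{proof}
Subtracting $\chi$, we may assume that $\chi=0$. Put $\Lambda_t=(1-t)I+t\Lambda$ for $0\le t\le1$. By (R3),
\begin{equation*}
\mu\|w\|_\cV\le\|(T+\Lambda_t)w\|_{\cV^*}\quad\text{for }w\in\cX_R ,
\end{equation*}
and $T+\Lambda_0$ maps $\cX_R$ onto $\cV^*$. By a Neumann series, surjectivity passes from $t$ to $t'$ whenever $|t-t'|\,\|\Lambda-I\|<\mu$. Finitely many steps lead to $t=1$.
\end{proof}

\section{Splitting off the kernel}\label{S5}

Define
\begin{equation}\label{E}
E=\{\varphi\in\dom(\cL):\ \cL\varphi\in BN\},\qquad
U=\{h\in V:\ [h,\varphi]=0\text{ for all }\varphi\in E\}.
\end{equation}

\begin{lemma}\label{L3}
There is $\sigma_0>0$ such that the following hold for $0<\sigma\le\sigma_0$.
\begin{enumerate}
\item[(S1)] $V=E\oplus U$, where $E$ has finite dimension and $U$ is closed, and the summands are orthogonal for the forms of both $B$ and $\cL$.
\item[(S2)] On $E$ the form $[\cdot,\cdot]$ is nondegenerate, with $k^++l$ positive squares.
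\item[(S3)] The operator $M$ on $E$ given by $[M\varphi,\phi]=\langle\cL\varphi,\phi\rangle$ for all $\phi\in E$ has all its eigenvalues in the half-plane $\mathrm{Re}\,\lambda<\sigma$.
\item[(S4)] $\cL-\sigma B$ is coercive on $U$ in the norm of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ is injective, $\cL\varphi=BM\varphi$ defines a linear map $M:E\to N\subseteq E$. Its kernel is $N$, and its range is $\{\psi\in N:B\psi\in N^\perp\}=\cZ_0$. Hence $M^2=0$ and $\dim E=k^++k^-+2l$.

Suppose that $\psi\in E\cap U$. Then $(\cL\psi|\psi)=[M\psi,\psi]=0$, so $\psi\in N$. As $\psi\in U$, it follows that $\psi\in\cZ_0$, that is, $\psi=M\varphi$ for some $\varphi\in E$. Now $(\cL\varphi|\varphi)=[\psi,\varphi]=0$, so $\varphi\in N$ and $\psi=0$. Thus the form is nondegenerate on $E$, and $V=E\oplus U$. For $\varphi\in E$ and $h\in U$ we have $\langle\cL\varphi,h\rangle=[M\varphi,h]=0$. This proves (S1) and (S3).

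Let the form have $n_+$ positive and $n_-$ negative squares on $E$. It is nonnegative on $\cZ_+\oplus\cZ_0$ and nonpositive on $\cZ_-\oplus\cZ_0$, so by nondegeneracy $n_\pm\ge k^\pm+l$. Since $n_++n_-=k^++k^-+2l$, both are equalities. This proves (S2).

The projection $\pi$ onto $U$ along $E$ is bounded and vanishes on $N$. Hence $\|h\|_V\le\|\pi\|\,\mathrm{dist}_V(h,N)$ for $h\in U$, and $\cL$ is coercive on $U$ by \eqref{gap}. As $B:V\to V^*$ is bounded, (S4) holds for all small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (S2), $E=E_+\oplus E_-$, where the summands are orthogonal for $[\cdot,\cdot]$, the form $\pm[\cdot,\cdot]$ is positive definite on $E_\pm$, and $\dim E_+=k^++l$. Let $\pi$ and $\pi_\pm$ be the projections associated with $V=U\oplus E_+\oplus E_-$. Put $\Lambda=\cL-\sigma B$, $F=e^{\sigma x}S$ and $g=e^{\sigma x}f$.

If $g\in\cX$, then $g-f=(1-e^{-\sigma x})g$ has trace zero, and so lies in $\cX_R$. Moreover, $\chi-e^{-x}y$ is a lift of $f_b-\Rt y$. We must therefore show that exactly one pair $(y,g)\in E_+\times\cV$ satisfies
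\begin{equation}\label{LP}
Tg+\Lambda g=F,\qquad g+e^{-x}y-\chi\in\cX_R .
\end{equation}

Write $g=g_E+g_U$. By (S1), testing the equation against $E$ and against $U$ splits it into
\begin{equation}\label{split}
g_E'+(M-\sigma)g_E=s,\qquad Tg_U+\Lambda g_U=\pi^*F ,
\end{equation}
where $s\in L^2(\Rp;E)$ is defined by $[s(x),\phi]=\langle F(x),\phi\rangle$ for $\phi\in E$. By (S3), the first equation has exactly one square integrable solution, namely
\begin{equation}\label{gE}
g_E(x)=-\int_x^\infty e^{(t-x)(M-\sigma)}s(t)\,dt ,
\end{equation}
and $g_E\in H^1(\Rp;E)$. It remains to determine $g_U$ and $y$.

Define $\widehat\Lambda:V\to V^*$ by
\begin{equation*}
\langle\widehat\Lambda h,\phi\rangle=\langle\Lambda\pi h,\pi\phi\rangle+[\pi_+h,\pi_+\phi]-[\pi_-h,\pi_-\phi].
\end{equation*}
By (S4) this operator is coercive on all of $V$. For $w\in\cV$, the equation $Tw+\widehat\Lambda w=\pi^*F$ says that $\pi w$ solves the second equation in \eqref{split} and that $(\pi_\pm w)'\pm\pi_\pm w=0$. Its solutions are thus precisely the functions
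\begin{equation*}
w=g_U+e^{-x}y ,
\end{equation*}
where $g_U\in L^2(\Rp;U)$ solves the second equation in \eqref{split} and $y\in E_+$. Consequently \eqref{LP} is equivalent to
\begin{equation*}
Tw+\widehat\Lambda w=\pi^*F,\qquad w\in(\chi-g_E)+\cX_R .
\end{equation*}
By Lemma \ref{L2} there is exactly one such $w$. Linearity follows from uniqueness, and \eqref{est} follows from \eqref{gE} and the bound in Lemma \ref{L2}.
\end{proof}

\section{Regime transitions}\label{S6}

The last proof used only properties (S1)--(S4) of the splitting. It remains to see that such a splitting persists when $u$ varies.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\Lambda_u=\cL-\sigma B_u$. By Lemma \ref{L3}, $\Lambda_{u_0}:V\to V^*$ is invertible. Hence $A_u=\Lambda_u^{-1}\cL$ is a bounded operator on $V$, continuous in norm for $u$ near $u_0$. The operator $A_{u_0}$ leaves $E$ and $U$ invariant. On $E$ it equals $(M-\sigma)^{-1}M$, which is nilpotent. On $U$ it is invertible, because $\cL$ and $\Lambda_{u_0}$ are both coercive there.

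Complexify, fix a sufficiently small circle centred at $0$, and consider the Riesz projections
\begin{equation*}
Q_u=\frac1{2\pi i}\oint(\zeta-A_u)^{-1}d\zeta .
\end{equation*}
They are real and continuous in norm for $u$ near $u_0$, and $Q_{u_0}$ projects onto $E$ along $U$. Since $A_u$ is symmetric for the bilinear form of $\Lambda_u$, so is $Q_u$. Also, $Q_u$ commutes with $A_u$. Therefore $E_u=\mathrm{Im}\,Q_u$ and $U_u=\ker Q_u$ are orthogonal for $\Lambda_u$, for $\cL=\Lambda_uA_u$, and hence for $B_u=(\cL-\Lambda_u)/\sigma$.

As $u\to u_0$, the operator $Q_uQ_{u_0}+(1-Q_u)(1-Q_{u_0})$ tends to the identity. So it is invertible for $u$ near $u_0$, and maps $E$ onto $E_u$ and $U$ onto $U_u$. In particular (S1) holds for $E_u,U_u$. The forms of $\cL$ and $B_u$, pulled back by this operator, converge in norm to those of $\cL$ and $B$. Properties (S2)--(S4) are stable under small perturbations of the forms, so they hold for $|u-u_0|\le\delta$, with the same $\sigma$ and the same number of positive squares. The proof of Theorem \ref{T1} now applies for each such $u$.
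\end{proof}

\section{Appendix}

\paragraph{Two examples}
In both examples $\fh=\mathfrak k\oplus\mathfrak k$ for a Hilbert space $\mathfrak k$, and
\begin{equation*}
B(p,q)=(q,p),\qquad P(p,-p)=(p,p),\qquad R=1,\qquad \cL=\cL_1\oplus\cL_2 .
\end{equation*}
Then $\fb=\fh$, $\fh_+=\{(p,p)\}$ and $\Rt(p,q)=(q,q)$. Both examples satisfy \textbf{H1--H4} and the further assumptions listed in Remark \ref{R3}. The first shows why Definition \ref{D1} is needed.

\begin{example}\label{E1}
Let $\mathfrak k=\ell^2$, $\cL_1=1$ and $\cL_2=\mathrm{diag}(n^2)_{n\ge1}$. Then $N=\{0\}$, so no condition is imposed on the data. Take $f_b=0$ and $S=(s,0)$ with $s_n=2n^{-1/2}e^{-nx}$, so that $e^{x/2}S\in L^2(\Rp;\fh)$. In components, problem \eqref{P} is
\begin{equation*}
q_n'+p_n=s_n,\qquad p_n'+n^2q_n=0,\qquad q_n(0)=0 .
\end{equation*}
Its only square integrable solution is
\begin{equation*}
p_n=n^{-1/2}(1+nx)e^{-nx},\qquad q_n=n^{-1/2}xe^{-nx}.
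\end{equation*}
This function lies in $\cX$, but it has no trace, since $\sum_np_n(0)^2=\infty$. In particular, there is no solution in the class of Remark \ref{R1}.
\end{example}

The second shows that $\Rt N\subseteq\dom(\cL)$ does not by itself make the conditions independent on $\fh_+\cap\dom(\cL)$.

\begin{example}\label{E2}
Let $\mathfrak k=L^2(0,1)\oplus\mathbb R^2$, with $\cL_1=\cL_2=1$ on $\mathbb R^2$. On $L^2(0,1)$ let $\cL_1=-d^2/dt^2$ with Neumann conditions, and let $\cL_2$ be multiplication by $1+\sum_j2^{-j}|t-r_j|^{-1/2}$, where $(r_j)$ enumerates the rationals in $(0,1)$. This function is finite almost everywhere and square integrable on no interval. So the domain of $\cL_2$ contains no nonzero continuous function, and $\fh_+\cap\dom(\cL)=\{(p,p):p\in\mathbb R^2\}$. Here $k^+=0$, $l=1$ and $\Rt N=\{0\}$. Nevertheless, for $S=0$, every $f_b\in\fh_+\cap\dom(\cL)$ admits the solution $e^{-x}f_b$.
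\end{example}

\paragraph{Data in the domain of $\cL$}
The loss in Example \ref{E2} comes from the space $\cZ_R=\{\psi\in\cZ_0:\Rt\psi=0\}$. This space is trivial if $l=0$, and also if $\|C\|<1$, in particular in case \textbf{H4}(b).

\begin{proposition}
In the setting of Corollary \ref{C1}, assume that $S(x)\in\mathrm{Im}\,\cL$ for all $x$ and that $\Rt N\subseteq\dom(\cL)$. Then the data $f_b\in\fh_+\cap\dom(\cL)$ satisfying \eqref{cond} form a nonempty affine subspace. Its codimension lies between $k^++l-\dim\cZ_R$ and $k^++l$.
\end{proposition}

\begin{proof}
Let $Y=\cZ_+\oplus\cZ_0$, and put $\eta(z)=y(0,\Rt z)$ for $z\in Y$. Suppose that $\eta(z)=0$, and let $f$ be the solution with data $(0,\Rt z)$. By \eqref{gE}, $f$ takes values in $U$. Applying (R3) to $f-e^{-x}z$ gives
\begin{equation*}
0\le-\langle\cL f,f\rangle-\tfrac12[z,z],
\end{equation*}
so $f=0$ and $z\in\cZ_0$. Since $e^{-x}\Rt z$ is also a lift of $\Rt z$, it then lies in $\cX_R$, and (R3) gives $\|\Rt z\|_B=0$. Thus $\ker\eta=\cZ_R$ and $\dim\eta(Y)=k^++l-\dim\cZ_R$. This gives the bounds on the codimension.

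Next let $\psi\in\cZ_R$ and $z\in Y$, and let $(y,f)$ be the pair for the data $(S,\Rt z)$. Since $S(x)\perp\psi$, the function $[f(x),\psi]$ is constant, hence zero, and so $\Gamma(e^{-x}\psi,f)=0$. The form $\Gamma$ is nonnegative on $\cX_R$, and $e^{-x}\psi\in\cX_R$ is a null vector for it. By the Cauchy--Schwarz inequality and \eqref{green},
\begin{equation*}
0=\Gamma\left(e^{-x}\psi,\ f+e^{-x}(y-z)\right)=-[\psi,y].
\end{equation*}
Hence $y(S,0)$ and $\eta(Y)$ lie in $E_+'=\{y\in E_+:[y,\psi]=0\text{ for all }\psi\in\cZ_R\}$. No nonzero $\psi\in\cZ_R$ is orthogonal to $E_+$, for it would be a null vector in $E_-$. So $\dim E_+'=k^++l-\dim\cZ_R$, and $\eta(Y)=E_+'$. Choosing $z$ with $\eta(z)=-y(S,0)$ gives a datum $f_b=\Rt z$ that satisfies \eqref{cond}.
\end{proof}

\end{document}
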